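\documentclass[a4paper]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{{\pmb{D}}}
\newcommand{\E}{{\pmb{E}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bDiv}{bDiv}
\DeclareMathOperator{\CbDiv}{CbDiv}
\numberwithin{equation}{section}

\title{Nef toroidal b-divisors and finite projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
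\subjclass[2020]{Primary 14C17; Secondary 14C20, 14M25, 13A18.}
\keywords{b-divisors, toroidal embeddings, monomial valuations,
Monge--Amp\`ere measures.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Botero and Burgos Gil that the
top intersection product extends continuously to nef Weil toroidal
b-divisors and is computed by a Monge--Amp\`ere measure. The main
point is a uniform Lipschitz estimate on the conical complex. We
obtain it by pushing a divisor forward along a finite morphism to
projective space and pulling it back, which reduces the estimate to
the case of a polynomial. The proof needs no tropical intersection
theory, convex analysis or multiplier ideals, and the boundary does
not have to support an ample divisor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A b-divisor, in the sense of Shokurov \cite{Sho}, is a family of
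divisors on the birational models of a variety, compatible with
push-forward. Intersection numbers of b-divisors involve a passage to
the limit, and therefore require some positivity. They were
constructed for nef b-divisors lying over a point by Boucksom, Favre
and Jonsson \cite{BFJ08}, for the b-divisor of Jacobi forms by Burgos
Gil, Kramer and K\"uhn \cite{BKK}, and for nef toric b-divisors by
Botero \cite{Bot}. Botero and Burgos Gil \cite{BB} then treated the
toroidal case. The purpose of this paper is to give a simpler proof
of their main theorem.

Let $X$ be a smooth projective variety of dimension $n\ge1$ over a
field of characteristic zero, and let $B\neq0$ be a reduced simple
normal crossings divisor on $X$. Let $\Pi$ be the conical complex of
the toroidal embedding $X\setminus B\hookrightarrow X$, and let
$\Sph\subseteq|\Pi|$ be the compact set of points whose coordinates add
up to $1$. A Weil toroidal b-divisor $\D$ amounts to a conical
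function $\phi_{\D}$ on the rational points of $|\Pi|$, whose values
are the negatives of the coefficients of $\D$. It is Cartier when
$\phi_{\D}$ is piecewise linear on a rational subdivision. The cone
$\bDiv^+$ of nef Weil toroidal b-divisors is the closure of the cone
$\CbDiv^+$ of nef Cartier ones in the weak topology, which is the
topology of pointwise convergence of these functions. The result is
the following (Theorem \ref{thm:main}).

\begin{theointro}\label{thm:intro}
The top intersection product on $(\CbDiv^+)^n$ has a unique weakly
continuous extension to $(\bDiv^+)^n$, and this extension is symmetric
and multilinear. Every family $\D_2,\dots,\D_n$ in $\bDiv^+$ has a
Monge--Amp\`ere measure $\mu_{\D_2,\dots,\D_n}$, a positive Radon
measure on $\Sph$ that depends continuously on the family. For every
$\D_1\in\bDiv^+$, the function $\phi_{\D_1}$ extends continuously to
$|\Pi|$ and
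\[
  \D_1\dotsm\D_n=\int_{\Sph}-\phi_{\D_1}\,d\mu_{\D_2,\dots,\D_n}.
\]
\end{theointro}

In \cite{BB} it is assumed in addition that $B$ is the support of an
effective ample divisor. The measure constructed here is the one of
that paper, up to a normalization explained in Remark
\ref{rem:compare}, where we also comment on the sign.

We recall the earlier approaches. The proof in \cite{BB} maps $\Pi$ to
a Euclidean space, injectively on each cone, and translates the
problem into tropical intersection theory by means of \cite{Gro}. It
then applies the continuity theorems of Botero, Burgos Gil and Sombra
for concave functions on balanced polyhedral spaces \cite{BBS}; see
\cite{BMP} for later developments in this direction. Dang and Favre
\cite{DF} intersect arbitrary nef b-divisor classes with the help of
asymptotic multiplier ideals, and Xia \cite{Xia} gives a transcendental
theory based on currents. These general products are continuous along
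decreasing nets, while Theorem \ref{thm:intro} concerns all weakly
convergent nets and includes the measure.

The shortest earlier route known to us combines the Lipschitz estimate
of Boucksom, Favre and Jonsson \cite[Theorem B]{BFJ14} with the
continuity of intersection numbers under uniform limits, as in Yuan
and Zhang \cite[Proposition 4.1.1]{YZ}. Almost all of the work then
lies in the Lipschitz estimate. Its proof, which follows \cite{BFJ16},
is an induction on the faces of the dual complex. It bounds the
Lipschitz norm of a convex function by directional derivatives at the
boundary, and estimates these by intersection theory on specially
constructed toroidal modifications.

Our contribution is a direct proof of such an estimate for projective
$X$ (Proposition~\ref{prop:effective}). Given an effective divisor $G$
of degree $d$ and a cone of $\Pi$, we take a finite morphism
$p\colon X\to\PP^n$ adapted to the cone and write
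\[
  p^*p_*G=G+G',\qquad G'\ge0.
\]
The left hand side is defined by a polynomial of degree at most $d$,
so its order along a monomial valuation is a $d$-Lipschitz function of
the weights. The orders of $G$ and $G'$ are non-decreasing in the
weights. If a sum of two non-decreasing functions is $d$-Lipschitz,
then so is each summand, and the estimate follows.

The operation $p_*$ is the classical norm, and the last step is a form
of Ostrowski's observation that Newton polyhedra add under
multiplication. Norms under finite morphisms have recently been
applied to a different problem of non-Archimedean pluripotential
theory, the envelope property \cite{Wu,FHX}. We are not aware of their
earlier use for the Lipschitz estimate. The remaining steps follow
known patterns and are proved in full. The passage from effective
divisors to equicontinuity is modelled on \cite{BFJ16}, and the
construction of products and measures by uniform approximation goes
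back to Zhang \cite{Zha} and Chambert-Loir \cite{CL}. Besides basic
intersection theory and toroidal geometry, the proof uses Chow's
lemma, Kleiman's theorem and the Riesz representation theorem.

Section \ref{sec:toroidal} contains the definitions and the classical
facts that we need. In Section~\ref{sec:continuity} we prove the
Lipschitz estimate and deduce that weak convergence of nef toroidal
b-divisors is uniform. Theorem \ref{thm:intro} is proved in Section
\ref{sec:measures}. In Section \ref{sec:applications} we recover the
equality of volume and degree from \cite{BB}.

\section{Toroidal embeddings and b-divisors}\label{sec:toroidal}

In this section we fix the notation. Throughout, $X$ and $B$ are as in
the introduction, and $B_1,\dots,B_s$ are the irreducible components of
$B$. We take $X$ irreducible, since its components can be treated
separately. A \emph{model} is a normal variety with a proper
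birational morphism to $X$. We identify an $\R$-Cartier divisor on a
model with its pull-backs, and compute intersection numbers on a
common model.

\subsection{The conical complex and its valuations}

The complex $\Pi$ has a cone $\sigma=\R_{\ge0}^J$ for each
$J\subseteq\{1,\dots,s\}$ and each irreducible component $Z_\sigma$ of
$\bigcap_{j\in J}B_j$. On $\R^J$ we use the norm $|v|=\sum_j|v_j|$. Thus
$\Sph=\{v\in|\Pi| : |v|=1\}$ is a finite union of simplices.

We use the following facts from \cite[Chapter II]{KKMS}; see
\cite{Kat} for ground fields that are not algebraically closed. Any
finitely many rational subdivisions of $\Pi$ have a common smooth
refinement. A smooth subdivision $\Pi'$ defines a smooth model
$X_{\Pi'}$, and refinements define morphisms of models. The boundary
components $B_\tau$ of $X_{\Pi'}$ are indexed by the rays
$\tau\in\Pi'(1)$. We write $v_\tau$ for the primitive generator of
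$\tau$. Every rational point of $|\Pi|$ has the form $v=tv_\tau$ for
some $\Pi'$ and $\tau$, and the valuation
$\ord_v\coloneqq t\ord_{B_\tau}$ depends only on $v$. Evaluating it on
local equations at its centre defines $\ord_v(L)$ for every
$\R$-Cartier divisor $L$ on a model.

These valuations are monomial (see \cite[Section 3]{JM}). Namely, let
$\sigma=\R_{\ge0}^r$ be a cone of $\Pi$, let $\eta$ be the generic point
of $Z_\sigma$, and let $z_1,\dots,z_r$ be any local equations of the
components of $B$ through $\eta$. Every nonzero
$f\in\mathcal O_{X,\eta}$ has an expansion
$f=\sum_{\alpha\in\Lambda}c_\alpha z^\alpha$ in
$\widehat{\mathcal O}_{X,\eta}$, with $\Lambda\subseteq\N^r$ and all
$c_\alpha$ units. For any such expansion and any rational $v\in\sigma$,
\begin{equation}\label{eq:monomial}
  \ord_v(f)=\min_{\alpha\in\Lambda}\langle\alpha,v\rangle .
\end{equation}
The reason is that, above $\eta$, the charts of $X_{\Pi'}$ are given by
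unimodular monomial substitutions in the $z_i$, under which distinct
monomials remain distinct. Formula \eqref{eq:monomial} shows that
$\ord_v(B)=|v|$. It also shows that, for an effective divisor $G$ on
$X$ and rational points $u,v\in\sigma$,
\begin{equation}\label{eq:monotone}
  v_i\le u_i\ \text{ for all }i
  \quad\Longrightarrow\quad \ord_v(G)\le\ord_u(G).
\end{equation}

\subsection{Toroidal b-divisors}

The following notions are those of \cite[Section 4]{BB}.

\begin{Def}
A \emph{Weil toroidal b-divisor} is a family $\D=(D_{\Pi'})$, indexed by
the smooth subdivisions of $\Pi$, of $\R$-divisors supported on the
boundary of $X_{\Pi'}$ and compatible with push-forward. The
\emph{weak topology} is that of convergence of each coefficient. We
call $\D$ \emph{Cartier}, and \emph{determined on} $\Pi'$, if its members
on all refinements of $\Pi'$ are the pull-backs of $D_{\Pi'}$. In this
case we identify $\D$ with $D_{\Pi'}$. Those for which this divisor is
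nef form a convex cone $\CbDiv^+$, whose weak closure is denoted by
$\bDiv^+$.
\end{Def}

The conical function of $\D$ is defined on the rational points of
$|\Pi|$ by
\[
  \phi_{\D}(tv_\tau)=-t\ord_{B_\tau}(D_{\Pi'}),\qquad \tau\in\Pi'(1).
\]
If $\D$ is determined on $\Pi'$, then $\phi_{\D}(v)=-\ord_v(D_{\Pi'})$ for
all rational $v$. The functions obtained in this way are exactly those
that are linear on each cone of $\Pi'$.

\begin{rem}\label{rem:dense}
The functions of Cartier toroidal b-divisors are dense in $C^0(\Sph)$.
Indeed, the iterated barycentric subdivisions of $\Sph$ have rational
vertices and mesh tending to zero, so a continuous function is the
uniform limit of its piecewise affine interpolations on them.
\end{rem}

Whenever $\phi_{\D}$ extends continuously to $|\Pi|$, we keep the same
name for the extension and put
\[
  \|\D\|\coloneqq\sup_{\Sph}|\phi_{\D}|.
\]

\subsection{Positivity}

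We fix an ample divisor $H$ on $X$ such that $H$, $H-B$ and all the
$H-B_i$ are base point free. Any large multiple of an ample divisor
will do.

By Chow's lemma, every model is dominated by a projective one. We use
Kleiman's theorem in two standard forms
\cite[Corollary 1.4.10 and Example 1.4.16]{Laz}, which hold over any
field by extension of scalars.
\begin{enumerate}
\item[(K1)] On a projective model, the sum of a nef and an ample
$\R$-Cartier divisor is ample, that is, a positive linear combination
of very ample divisors.
\item[(K2)] On any model, the intersection number of an effective
$\R$-divisor with $n-1$ nef $\R$-Cartier divisors is non-negative.
\end{enumerate}

\section{Continuity properties of nef toroidal b-divisors}
\label{sec:continuity}

In this section we show that the weak topology of $\bDiv^+$ is given
by the norm $\|\cdot\|$ (Theorem \ref{thm:uniform}). We first prove a
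Lipschitz estimate for effective divisors on $X$, and then transfer it
to nef b-divisors by linearity.

\subsection{A Lipschitz estimate}

Fix a cone $\sigma=\R_{\ge0}^r$ of $\Pi$. Let $\eta$ be the generic point
of $Z_\sigma$, and number the components of $B$ so that those through
$\eta$ are $B_1,\dots,B_r$. We start with a version of Noether
normalization.

\begin{lemma}\label{lem:projection}
There is a finite surjective morphism $p\colon X\to\PP^n$, with
$p^*\mathcal O(1)\simeq\mathcal O(H)$, such that the functions
$z_i=p^*(x_i/x_0)$ are regular at $\eta$ and have the following
properties.
\begin{enumerate}
\item For $1\le i\le r$, the function $z_i$ is a local equation of
$B_i$ at $\eta$.
\item Every nonzero polynomial in $z_{r+1},\dots,z_n$ is a unit at
$\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i\le n$, put $F_i=B_i$ if $1\le i\le r$, and $F_i=0$
otherwise. Choose successively general members $T_i$ of the base point
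free systems $|H-F_i|$. None of them contains $\eta$. The intersection
of the $n+1$ divisors $F_i+T_i$ is the union of the sets
\[
  \bigcap_{j\in J}B_j\cap\bigcap_{i\in\{0,\dots,n\}\setminus J}T_i,
  \qquad J\subseteq\{1,\dots,r\}.
\]
Each of these is empty, since it is cut out from a set of dimension
$n-\#J$ by $n+1-\#J$ general members of base point free systems. Hence
there is a morphism $p\colon X\to\PP^n$ with $p^*\{x_i=0\}=F_i+T_i$, and
it satisfies (1). It is finite because $H$ is ample, and so it is
surjective. The image $p(Z_\sigma)$ has dimension $n-r$ and lies in the
linear space $\{x_1=\dots=x_r=0\}$. Thus $p(\eta)$ is the generic point
of this space, which gives (2).
\end{proof}

The next proposition is the key step. Apart from the explicit
constant, its statement is a projective variant of
\cite[Theorem B]{BFJ14}.

\begin{prop}\label{prop:effective}
Let $G$ be an effective divisor on $X$ with integer coefficients. For
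all rational points $v,w\in\sigma$,
\[
  |\ord_w(G)-\ord_v(G)|\le (G\cdot H^{n-1})\,|w-v|.
\]
\end{prop}

\begin{proof}
Put $d=G\cdot H^{n-1}$ and let $p$ be as in Lemma \ref{lem:projection}.
By the projection formula, $p_*G$ is an effective divisor of degree
$d$ on $\PP^n$. The divisor
\[
  G'\coloneqq p^*p_*G-G
\]
is effective. Indeed, it is enough to check this for $G$ prime. Then
$p_*G$ is a positive multiple of $p(G)$ because $p$ is finite, and
$p^{-1}(p(G))$ contains $G$.

At $\eta$, the divisor $G+G'$ is defined by a nonzero polynomial of
degree at most $d$ in $z_1,\dots,z_n$. View it as a polynomial in
$z_1,\dots,z_r$, with set of exponents
$\Lambda\subseteq\{0,\dots,d\}^r$. Its nonzero coefficients are units by
Lemma \ref{lem:projection}(2). By \eqref{eq:monomial}, the function
\[
  u\longmapsto\ord_u(G+G')=\min_{\alpha\in\Lambda}\langle\alpha,u\rangle
\]
is therefore $d$-Lipschitz on the rational points of $\sigma$.

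Now let $u\in\sigma$ be the coordinatewise maximum of $v$ and $w$.
Applying \eqref{eq:monotone} first to $G$ and then to $G'$, we obtain
\begin{align*}
  \ord_w(G)-\ord_v(G)&\le\ord_u(G)-\ord_v(G)\\
  &\le\ord_u(G+G')-\ord_v(G+G')\le d\,|u-v|\le d\,|w-v|.
\end{align*}
Exchanging $v$ and $w$ finishes the proof.
\end{proof}

\subsection{Weak and uniform convergence}

For a toroidal b-divisor $\D$, the member $D_\Pi$ is a divisor on $X$
itself. Its function $\phi_{D_\Pi}$ is linear on each cone of $\Pi$.

\begin{prop}\label{prop:nef}
Let $\D\in\bDiv^+$ and $\psi=\phi_{\D}-\phi_{D_\Pi}$. For all rational
points $v,w$ in a cone of $\Pi$,
\[
  |\psi(w)-\psi(v)|\le(D_\Pi\cdot H^{n-1})\,|w-v|.
\]
\end{prop}

\begin{proof}
Fix $v$ and $w$. Both sides are weakly continuous in $\D$, so we may
assume that $\D\in\CbDiv^+$. Then $\D$ is given by a nef $\R$-Cartier
divisor $N$ on a projective model $\pi\colon Y\to X$, not necessarily
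toroidal. For any $\R$-Cartier divisor $L$ on $Y$ put
\[
  \psi_L(u)=\ord_u(\pi_*L)-\ord_u(L).
\]
Since $\pi_*N=D_\Pi$ and $\psi_N=\psi$, we have to prove the case $L=N$
of the inequality
\begin{equation}\label{eq:L}
  |\psi_L(w)-\psi_L(v)|\le(\pi_*L\cdot H^{n-1})\,|w-v|.
\end{equation}
Both $\psi_L$ and $\pi_*L\cdot H^{n-1}$ are linear in $L$, and they vanish
when $L$ is principal.

If $L$ is very ample, we can move it in its linear system so that it
is effective and contains neither the centre of $\ord_v$ nor that of
$\ord_w$. Then $\ord_v(L)=\ord_w(L)=0$, and \eqref{eq:L} is Proposition
\ref{prop:effective} for $G=\pi_*L$. By the triangle inequality,
\eqref{eq:L} also holds for positive linear combinations of very ample
divisors. By (K1), it holds for $L=N+\varepsilon M$, where $M$ is ample
on $Y$ and $\varepsilon>0$. It remains to let $\varepsilon$ tend to $0$.
\end{proof}

\begin{theorem}\label{thm:uniform}
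For every $\D\in\bDiv^+$, the function $\phi_{\D}$ extends to a
continuous conical function on $|\Pi|$. The weak topology of $\bDiv^+$
agrees with the topology defined by $\|\cdot\|$. In particular,
$\CbDiv^+$ is dense in $\bDiv^+$ for this norm.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nef}, the function $\phi_{\D}$ is Lipschitz on
the rational points of each cone, with constant
\[
  C(\D)=D_\Pi\cdot H^{n-1}+\max_i|\ord_{B_i}(D_\Pi)|.
\]
Hence it extends to each cone with the same constant. By density of
the rational points, these extensions are conical and agree on common
faces.

Given $\varepsilon>0$, choose a finite set $F$ of rational points of
$\Sph$ such that, for each cone $\sigma$, every point of
$\Sph\cap\sigma$ is within distance $\varepsilon$ of $F\cap\sigma$. For
$\D,\E\in\bDiv^+$ we get
\[
  \|\D-\E\|\le\max_F|\phi_{\D}-\phi_{\E}|
  +\bigl(C(\D)+C(\E)\bigr)\varepsilon .
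\]
When $\E$ tends weakly to $\D$, the right hand side tends to
$2C(\D)\varepsilon$. As $\varepsilon$ is arbitrary, every weakly
convergent net in $\bDiv^+$ converges in norm. The converse is clear.
\end{proof}

\section{Monge--Amp\`ere measures and top intersection products}
\label{sec:measures}

In this section we prove Theorem \ref{thm:intro}. We write down the
Monge--Amp\`ere measure of a family of nef Cartier toroidal
b-divisors, extend it by uniform continuity, and obtain the
intersection product by integration.

\subsection{Discrete Monge--Amp\`ere measures}

We begin with an inequality of Chern--Levine--Nirenberg type.

\begin{lemma}\label{lem:CLN}
Let $N$ be a nef $\R$-Cartier divisor on a model, and let
$\E_2,\dots,\E_n$ be Cartier toroidal b-divisors, all of them nef with
at most one exception. Then
\[
  |N\cdot\E_2\dotsm\E_n|\le(N\cdot H^{n-1})\,\|\E_2\|\dotsm\|\E_n\|.
\]
\end{lemma}

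\begin{proof}
We may assume that $\E_3,\dots,\E_n$ are nef. Since $\ord_v(B)=|v|$, the
divisors $\|\E_j\|B\pm\E_j$ are effective on a toroidal model where
$\E_j$ is determined. As $H-B$ is base point free, $\|\E_j\|H\pm\E_j$ is
numerically equivalent to an effective divisor. By (K2), the number
$N\cdot(\pm\E_2)\cdot\E_3\dotsm\E_n$ does not decrease when we replace
$\pm\E_2$ by $\|\E_2\|H$, then $\E_3$ by $\|\E_3\|H$, and so on, because at
each step the other factors are nef.
\end{proof}

\begin{Def}\label{def:discrete}
Let $\mathcal D=(\D_2,\dots,\D_n)$ be a family in $\CbDiv^+$, determined
on $\Pi'$. Its \emph{Monge--Amp\`ere measure} is the measure on $\Sph$
given by
\[
  \mu_{\mathcal D}\coloneqq\sum_{\tau\in\Pi'(1)}
  |v_\tau|\,(B_\tau\cdot D_{2,\Pi'}\dotsm D_{n,\Pi'})\,
  \delta_{v_\tau/|v_\tau|}.
\]
\end{Def}

This measure is positive by (K2). For every Cartier toroidal b-divisor
$\E$, determined on $\Pi'$ or not, the projection formula gives
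\begin{equation}\label{eq:cartier}
  \int_{\Sph}-\phi_{\E}\,d\mu_{\mathcal D}
  =E_{\Pi'}\cdot D_{2,\Pi'}\dotsm D_{n,\Pi'}=\E\cdot\D_2\dotsm\D_n.
\end{equation}
By Remark \ref{rem:dense}, it follows that $\mu_{\mathcal D}$ is
independent of $\Pi'$, and that it is symmetric and multilinear in the
$\D_j$. On a cone, multilinearity always refers to non-negative
coefficients. Taking $\E=B$ in \eqref{eq:cartier}, and using (K2) and
Lemma \ref{lem:CLN}, we bound the total mass:
\begin{equation}\label{eq:mass}
  \mu_{\mathcal D}(\Sph)=B\cdot\D_2\dotsm\D_n\le H\cdot\D_2\dotsm\D_n
  \le H^n\,\|\D_2\|\dotsm\|\D_n\|.
\end{equation}

\subsection{Extension to nef Weil toroidal b-divisors}

We can now prove the main result. The cone $\bDiv^+$ carries its weak
topology, and measures carry the weak-$*$ topology.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The map $\mathcal D\mapsto\mu_{\mathcal D}$ extends uniquely to a
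continuous map from $(\bDiv^+)^{n-1}$ to the positive Radon measures on
$\Sph$.
\item The formula
\begin{equation}\label{eq:product}
  \D_1\dotsm\D_n\coloneqq
  \int_{\Sph}-\phi_{\D_1}\,d\mu_{\D_2,\dots,\D_n}
\end{equation}
defines the unique continuous extension of the top intersection
product from $(\CbDiv^+)^n$ to $(\bDiv^+)^n$.
\end{enumerate}
Both extensions are symmetric and multilinear.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:uniform} we may work with the norm topology.
Uniqueness, symmetry and multilinearity follow from continuity and the
density of $\CbDiv^+$, so we only have to construct continuous
extensions.

(1) For $n=1$ there is nothing to extend, so let $n\ge2$. For $R>0$, let
$\mathcal T_R$ be the set of families in $(\CbDiv^+)^{n-1}$ whose members
have norm less than $R$. We claim that, for each $f\in C^0(\Sph)$, the
function
\[
  I_f(\mathcal D)=\int_{\Sph}f\,d\mu_{\mathcal D}
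\]
is uniformly continuous on $\mathcal T_R$.

Suppose first that $f=-\phi_{\E}$ with $\E$ Cartier. On a projective
model, write $\E=N-N'$ with $N$ and $N'$ ample. Changing one member of
the family at a time, we deduce from \eqref{eq:cartier} and Lemma
\ref{lem:CLN} that, for $\mathcal D,\mathcal D'\in\mathcal T_R$,
\[
  |I_f(\mathcal D)-I_f(\mathcal D')|\le
  \bigl((N+N')\cdot H^{n-1}\bigr)R^{n-2}\sum_{j=2}^n\|\D_j-\D_j'\|.
\]
For general $f$, Remark \ref{rem:dense} and the mass bound
\eqref{eq:mass} show that $I_f$ is a uniform limit on $\mathcal T_R$ of
functions of the kind just treated. This proves the claim.

The set $\mathcal T_R$ is dense in the open subset of $(\bDiv^+)^{n-1}$
where all norms are less than $R$. As $R$ is arbitrary, each $I_f$
extends continuously to $(\bDiv^+)^{n-1}$. For a fixed family
$\mathcal D$, the map $f\mapsto I_f(\mathcal D)$ is a pointwise limit of
positive linear functionals, so it is positive and linear. By the
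Riesz representation theorem, it is integration against a positive
Radon measure $\mu_{\mathcal D}$. The continuity of all the $I_f$ says
exactly that $\mathcal D\mapsto\mu_{\mathcal D}$ is continuous.

(2) The integral \eqref{eq:product} is defined by Theorem
\ref{thm:uniform}, and it extends the Cartier product by
\eqref{eq:cartier}. Moreover,
\[
  \Bigl|\int\phi_{\D_1'}\,d\mu_{\mathcal D'}
  -\int\phi_{\D_1}\,d\mu_{\mathcal D}\Bigr|
  \le\|\D_1'-\D_1\|\,\mu_{\mathcal D'}(\Sph)
  +\Bigl|\int\phi_{\D_1}\,d\mu_{\mathcal D'}
  -\int\phi_{\D_1}\,d\mu_{\mathcal D}\Bigr|.
\]
By (1), applied to the functions $1$ and $\phi_{\D_1}$, both terms tend to
zero when $(\D_1',\mathcal D')$ tends to $(\D_1,\mathcal D)$. Hence the
product is continuous.
\end{proof}

Theorems \ref{thm:uniform} and \ref{thm:main} together give Theorem
\ref{thm:intro}.

\begin{rem}\label{rem:compare}
The choice of $\Sph$ is only a normalization. Let $\nu$ be a continuous
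conical function on $|\Pi|$ that is positive away from the vertex. The
push-forward of $\nu\mu_{\mathcal D}$ under $v\mapsto v/\nu(v)$ is a
measure on $\{\nu=1\}$ that gives the same integral as $\mu_{\mathcal D}$
to every continuous conical function. Thus Theorem \ref{thm:main} holds
on $\{\nu=1\}$ as well, with $\nu(v_\tau)$ in place of $|v_\tau|$ in
Definition \ref{def:discrete}.

In \cite{BB}, the function $\nu$ is the pull-back of a Euclidean norm
under a quasi-embedding. The discrete measure used there has mass
$\nu(v_\tau)(B_\tau\cdot D_{2,\Pi'}\dotsm D_{n,\Pi'})$ at
$v_\tau/\nu(v_\tau)$, by \cite[Sections 3.2 and 4.1]{BB}. So the two
constructions agree on Cartier families and, by continuity, on all nef
families. The integral formula is displayed in \cite{BB} without a
minus sign. With the convention $\phi_D(v)=-\ord_v(D)$, common to both
papers, it takes that form for the measure $-\mu_{\mathcal D}$.
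\end{rem}

\section{Applications}\label{sec:applications}

In this section the ground field is algebraically closed, and $B$ is
the support of an effective ample divisor $A$. We record how the
equality of volume and degree follows from the above. The
approximation argument is that of \cite[Section 5]{BB}.

For a toroidal b-divisor $\D$, let $H^0(\D)$ be the intersection of the
spaces $H^0(X_{\Pi'},\lfloor D_{\Pi'}\rfloor)$ inside the function field
of $X$, and put
\[
  \vol(\D)=\limsup_{m\to\infty}\frac{\dim H^0(m\D)}{m^n/n!}.
\]
This function is monotone in $\D$, and for Cartier b-divisors it is the
usual volume. For nef $\R$-Cartier divisors $N$ and $N'$ on a projective
model one has $\vol(N)=N^n$, as well as Siu's inequality
$\vol(N-N')\ge N^n-nN^{n-1}\cdot N'$. See \cite[Section 2.2]{Laz}, and
\cite{FKL} for real coefficients.

\begin{cor}
Every $\D\in\bDiv^+$ satisfies $\vol(\D)=\D^n$.
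\end{cor}

\begin{proof}
After scaling, we may assume that $A\ge B$. By Theorem
\ref{thm:uniform}, there are $\D_i\in\CbDiv^+$ such that
$\varepsilon_i=\|\D-\D_i\|$ tends to $0$. Then
$\D_i-\varepsilon_iA\le\D\le\D_i+\varepsilon_iA$, and so
\[
  \D_i^n-n\varepsilon_i\,\D_i^{n-1}\cdot A\le\vol(\D)
  \le(\D_i+\varepsilon_iA)^n.
\]
Both bounds tend to $\D^n$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
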